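\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\uU}{\underline U}
\newcommand{\uY}{\underline Y}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Traveling waves in a nonlocal epidemic model]{Convergence to Traveling Waves in an Epidemic Model with Nonlocal Diffusion: the Optimal Class of Initial Data and the Position of the Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a monostable epidemic system with asymmetric nonlocal dispersal. We find a necessary and sufficient condition on the initial data for the solution to have a spreading speed, and we prove that every such solution converges to a traveling wave. For all these data, one explicit equation gives the position of the front up to a constant and an error $o(1)$. In particular, we determine exactly when the delay $\frac{3}{2\lambda^*}\ln t$ occurs. The infection rates need not be concave or subhomogeneous. An additional hypothesis is needed only for convergence to a wave of speed zero, and it cannot be omitted. The results are also new for the scalar nonlocal Fisher--KPP equation.
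\end{abstract}
\maketitle

\section{Introduction}

Diseases such as cholera are sustained by a feedback loop: an agent in the environment infects people, who then release more of the agent. Capasso and Maddalena \cite{CM} described this loop by a reaction-diffusion system. When the agent and its hosts can make long jumps, the model reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t=k_1*u-u-\alpha u+h(v),&&t>0,\ x\in\R,\\
&v_t=k_2*v-v-\beta v+g(u),&&t>0,\ x\in\R,\\
&(u,v)(0,x)=U_0(x),&&x\in\R.
\end{aligned}\right.
\end{equation}
Here $u$ and $v$ are the densities of the agent and of the infected hosts, $\alpha$ and $\beta$ are their death rates, and $h$ and $g$ describe shedding and infection. The jump distributions $k_1,k_2$ need not be symmetric.

\subsection{Earlier work}
Xu, Li and Ruan \cite[Theorem 3.1]{XLR} proved that \eqref{sys} has spreading speeds $c_l^*<c_r^*$ when the data decay at least as fast as two critical exponentials. For symmetric decreasing kernels, they also found the speed $c(\lambda)$ for data comparable to a slower exponential $e^{-\lambda|x|}$. Hou et al.\ \cite{HWXZ} allowed the components to have different decay rates, and Wu et al.\ \cite{WFLN} recently obtained spreading speeds for time-periodic cooperative systems. These theorems locate the front up to $o(t)$. Traveling waves of \eqref{sys} were constructed by Li et al.\ \cite{LXZ}.

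Much more is known for the classical Fisher--KPP equation. Bramson \cite{Br} characterized the data that lead to a traveling wave and computed the position of the front. We refer to \cite{HNRR,NRR} for PDE proofs with steep data, and to \cite{AGX,Zh} for exponential tails with a polynomial factor. For the scalar nonlocal equation, the logarithmic delay follows from A\"id\'ekon \cite{Ai} when the nonlinearity comes from a branching random walk. Graham \cite{Gr} proved it up to $O(1)$ for compactly supported kernels. Roquejoffre \cite{Ro}, and Roquejoffre and Zhang \cite{RZ} in higher dimensions, reached the precision $o(1)$ for compactly supported even kernels, localized data and $f'\le f'(0)$. Lattice equations are treated in \cite{BFRZ,Hu}, and some systems with Laplace diffusion in \cite{HRS,St}. We know of no result on the logarithmic delay for \eqref{sys}, and of no counterpart of Bramson's characterization for nonlocal dispersal.

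\subsection{Preview of the results}
We describe the front on the right, and write $c^*=c_r^*$ and $\lambda^*$ for the critical exponent. The front on the left is obtained by reflection.

First, we show in Theorem \ref{T1} that three properties are equivalent:
\begin{itemize}
\item $\min\{\lambda^*,-x^{-1}\ln\int_x^\infty|U_0|\}\to\lambda$ as $x\to+\infty$;
\item the solution has the spreading speed $c(\lambda)$;
\item the solution converges to the traveling wave of speed $c(\lambda)$.
\end{itemize}
Thus the mere existence of a spreading speed forces convergence to a wave.

Next, Theorem \ref{T2} gives the position $m(t)$ of the wave up to $o(1)$ for all these data. One consequence is that
\[
m(t)=c^*t-\frac{3}{2\lambda^*}\ln t+x_\infty+o(1)\quad\Longleftrightarrow\quad\int_0^\infty ye^{\lambda^*y}|U_0(y)|\,dy<\infty .
\]
If the speed is nonzero, both theorems hold under the hypotheses of \cite{XLR} on $g,h,k_1,k_2$. At speed zero, convergence to a wave requires a bound on $g'h'$. Without it a continuous wave may not exist, but we still locate the front up to $O(1)$.

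Finally, we settle a case left open after Theorem 3.1 of \cite{XLR}, namely the direction of propagation when a spreading speed vanishes. For the data considered there, the front retreats at a logarithmic rate.

System \eqref{sys} has no smoothing effect, no zero-number principle and, in general, no branching representation. Our main tool is a Harnack inequality with the exact exponential rate (Proposition \ref{harnack}). We prove it by an induction over dyadic time scales, starting from a quantitative form of the Hopf--Lax formula familiar from \cite{ES}. We then use an extremal argument in the spirit of Choquet and Deny \cite{CD}, the sliding method as in Berestycki and Hamel \cite{BH}, and the Tauberian argument of Carr and Chmaj \cite{CC}. To find the position, we test the equation against exact solutions of the adjoint linear system that change sign near a straight line. Straight barriers go back to \cite{Br}, and related balance laws appear in \cite{BBD,Hu}.

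Section 2 contains the hypotheses and the linear theory. Sections 3 and 4 treat the shape and the position of the front, and Section 5 gives applications.

\section{The speeds and the linearized system}

Let $\alpha,\beta>0$, and let $g,h\in C^1([0,1])\cap C^{1+\delta}([0,p_0])$ for some $\delta,p_0\in(0,1)$. The following hypotheses, taken from \cite{XLR}, are in force throughout.
\begin{itemize}
\item[(H1)] $g(0)=h(0)=0$, $h(1)=\alpha$, $g(1)=\beta$, and $h(g(s)/\beta)>\alpha s$ on $(0,1)$.
\item[(H2)] $g,h$ are nondecreasing, with $0<g(s)\le g'(0)s$ and $0<h(s)\le h'(0)s$ on $(0,1)$.
\item[(K1)] Each $k_i$ is a continuous probability density with finite exponential moments of all orders.
\item[(K2)] Each $k_i$ is positive somewhere on $\R^+$ and somewhere on $\R^-$.
\end{itemize}
The datum $U_0:\R\to[0,1]^2$ is continuous, $U_0\not\equiv0$ and $U_0(+\infty)=0$. Nothing is assumed at $-\infty$.

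Vectors are ordered componentwise, $|\cdot|$ is the $\ell^1$ norm and $\one=(1,1)$. The letters $C$ and $\gamma$ denote positive constants that may change from line to line. For $U=(u,v)$ put
\[
\uU=\min\{u,v\},\qquad M(t,x)=\frac14\int_{x-1}^{x+1}|U(t,y)|\,dy,\qquad w=\ln M\le0 .
\]
We write \eqref{sys} as
\[
U_t=\cK U+F(U)=\cL U-N(U),
\]
where $\cK U=(k_1*u,k_2*v)$, $\cL=\cK+F'(0)$ and $N(U)=(h'(0)v-h(v),\,g'(0)u-g(u))$. By (H1) and (H2),
\begin{equation}\label{basic}
g'(1)h'(1)\le\alpha\beta<g'(0)h'(0),\qquad0\le N(U)\le C|U|^{1+\delta}\one,\qquad N(\one)\ne0.
\end{equation}
The Cauchy problem is an ordinary differential equation in the space of bounded Borel functions, and it obeys the comparison principle. By Gronwall's inequality with the weight $e^{-|x|}$, solutions with values in $[0,1]^2$ depend continuously on their data, both locally uniformly and in $L^1_{\rm loc}$.

The semigroup $S(t)=e^{t\cL}$ is the convolution with a nonnegative matrix measure $S_t$, and $\int e^{\mu z}S_t(dz)=e^{tL(\mu)}$, where
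\[
L(\mu)=\begin{pmatrix}A(\mu)&h'(0)\\ g'(0)&B(\mu)\end{pmatrix},\qquad
\begin{aligned}A(\mu)&=\textstyle\int k_1e^{\mu x}dx-1-\alpha,\\ B(\mu)&=\textstyle\int k_2e^{\mu x}dx-1-\beta.\end{aligned}
\]
Let $D(\mu)$ be the principal eigenvalue of $L(\mu)$. Let $p(\mu),q(\mu)$ be the positive right and left eigenvectors with $p_1=1$ and $q\cdot p=1$. All three are analytic near the real axis.

Set $c(\mu)=D(\mu)/\mu$. By \cite[Theorem 2.1 and its proof]{XLR}, $D(0)>0$ and $D''\ge\min\{A'',B''\}$, so $\inf D''>0$ by (K2). Moreover, $c(\cdot)$ decreases on $(0,\lambda^*]$ from $+\infty$ to its minimum $c^*=c_r^*=D'(\lambda^*)$ over $\R^+$. Its maximum over $\R^-$ is $c_l^*<c^*$. Define
\[
r_\mu=D'(\mu),\qquad I(r)=\max_{\mu\in\R}\{\mu r-D(\mu)\}.
\]
Then $I$ is smooth and strictly convex, $I''$ is bounded, $I'(r_\mu)=\mu$, and $I<0$ exactly on $(c_l^*,c^*)$. For $0<\lambda<\lambda^*$,
\[
c_l^*<r_0<r_\lambda<c^*<c(\lambda),\qquad I(r_\lambda)=-\lambda\,(c(\lambda)-r_\lambda).
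\]

\begin{lemma}\label{lin}
Let the real exponents $\mu,\mu_j$ range over a compact set.
\begin{itemize}
\item[(i)] If $M(t,x)\le\sum_ja_je^{-\mu_jx}$ for all $x$, with $a_j\ge0$, then $M(t+\tau,x)\le C\sum_ja_je^{\tau D(\mu_j)-\mu_jx}$ for all $x$ and $\tau\ge0$.
\item[(ii)] For $\tau>0$, the function $\sum_{n\ge1}\tau^nk_i^{*n}/n!$ has a positive lower bound on each compact set. Consequently, a continuous $\Delta\ge0$ with $\Delta_t\ge k_i*\Delta-C\Delta$ and $\Delta(0,0)=0$ vanishes for $t\le0$.
\item[(iii)] $|e^{\tau L(\mu+i\xi)}|\le Ce^{\tau D(\mu)}$ for $\xi\in\R$ and $\tau\ge0$. If $|\xi|\ge\xi_0>0$, then $D(\mu)$ can be replaced by $D(\mu)-\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The local average of $U$ is a lower solution of the linear system. Compare it with the solutions $e^{\tau D(\mu_j)-\mu_jx}p(\mu_j)$.

(ii) The sum is lower semicontinuous. By (K2), $k_i>0$ on open intervals $\mathcal I_\pm\subset\R^\pm$, and the sets $j\mathcal I_++l\mathcal I_-$ with $j,l\ge1$ cover $\R$. So the sum is positive everywhere.

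(iii) The entries of $e^{\tau L(\mu+i\xi)}$ are bounded in modulus by those of $e^{\tau\re L(\mu+i\xi)}$. By the Riemann--Lebesgue lemma, $\int k_ie^{\mu x}(1-\cos\xi x)\,dx\ge\gamma$ for $|\xi|\ge\xi_0$.
\end{proof}

\section{The optimal class of initial data and convergence to a wave}

Fix $\lambda\in(0,\lambda^*]$ and put $c=c(\lambda)$. Let $j=0$ if $\lambda<\lambda^*$, and $j=1$ if $\lambda=\lambda^*$. The additional hypothesis is
\begin{itemize}
\item[(H3)] either $c\neq0$, or $\max g'\cdot\max h'<(1+\alpha)(1+\beta)$.
\end{itemize}
If $c=0$, then $g'(0)h'(0)=A(\lambda)B(\lambda)<(1+\alpha)(1+\beta)$. Hence (H3) is automatic when $g'\le g'(0)$ and $h'\le h'(0)$.

\begin{theorem}\label{T1}
The following two statements are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\lim_{x\to+\infty}\min\Big\{\lambda^*,\,-\frac1x\ln\int_x^\infty|U_0(y)|\,dy\Big\}=\lambda$.
\item[(b)] As $t\to\infty$, $M(t,rt)\to1$ for $c_l^*<r<c$, and $M(t,rt)\to0$ for $r>c$.
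\end{itemize}
Assume also {\rm(H3)}. Then there is exactly one continuous nonincreasing $\Phi=\Phi_\lambda$ such that $\Phi(x-ct)$ solves the system and
\begin{equation}\label{tail}
\Phi(-\infty)=\one,\qquad\Phi(x)=x^je^{-\lambda x}\big(p(\lambda)+o(1)\big)\quad\text{as }x\to+\infty .
\end{equation}
Moreover, {\rm(a)} and {\rm(b)} are equivalent to:
\begin{itemize}
\item[(c)] There is a function $m(t)$ such that, for every $r>c_l^*$,
\[
\lim_{t\to\infty}\ \sup_{x\ge rt}\int_x^{x+1}|U(t,y)-\Phi(y-m(t))|\,dy=0 .
\]
\end{itemize}
If {\rm(a)} holds together with the pointwise bound
\begin{equation}\label{pt}
|U_0(x)|\le e^{-\lambda x+o(x)}\quad\text{as }x\to+\infty,
\end{equation}
then $\sup_{x\ge rt}|U(t,x)-\Phi(x-m(t))|\to0$ for every $r>c_l^*$.
\end{theorem}

The data in Theorems 3.1 and 4.2 of \cite{XLR} satisfy (a) and \eqref{pt}. Local averages appear in (b) and (c) because (a) permits tall thin spikes, which the equation does not smooth. Before the proof, we record a uniqueness result in which neither monotonicity nor a decay rate is assumed.

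\begin{corollary}
Let $\Psi(x-c't)$ solve the system, where $\Psi:\R\to[0,1]^2$ is continuous, $\Psi\not\equiv0$ and $\Psi(+\infty)=0$. Then $c'=c(\lambda)$ for some $\lambda\in(0,\lambda^*]$. Under {\rm(H3)}, $\Psi$ is a translate of $\Phi_\lambda$.
\end{corollary}
\begin{proof}
Lemma \ref{plateau} below gives $c'\ge c^*$ and $\Psi(-\infty)=\one$. So (b) holds for $U_0=\Psi$, and (c) yields the claim.
\end{proof}

From now on we write $\ell(t,x)=\lambda(ct-x)$.

\subsection{Lower bounds}

\begin{lemma}\label{low}
Given $V>0$, there is $C$ such that, for $t\ge0$, $y\in\R$, $\tau\ge1$ and $|r|\le V$, the number $\ln\uU(t+\tau,y+r\tau)$ is at least as large as each of
\begin{gather}
w(t,y)-C\tau,\label{l1}\\
\min\{w(t,y),-C\tau\}-\tau I(r)-C\tau^{1/2},\label{l2}\\
\min\{0,\,w(t,y)-\tau I(r)\}-C\tau^{2/3}.\label{l3}
\end{gather}
Furthermore, for each $\epsilon>0$ there is $C_\epsilon$ such that
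\begin{equation}\label{l4}
\uU(t+\tau,y+r_0\tau)>1-\epsilon\quad\text{whenever }\tau\ge C_\epsilon(1+|w(t,y)|).
\end{equation}
\end{lemma}
\begin{proof}
We may take $t=y=0$. Once one of \eqref{l1}--\eqref{l3} is known for all $V$, it also bounds $w(\tau,r\tau)$ from below, with another $C$. It can therefore be iterated.

\emph{Proof of \eqref{l1}.} We have $g(s),h(s)\ge\gamma s$ on $[0,1]$, so $\uU(1/2,x)\ge\gamma|U(0,x)|$. Lemma \ref{lin}(ii) now gives \eqref{l1} for $\tau\in[1,2]$, and iteration gives it for all $\tau$.

\emph{Proof of \eqref{l2}.} By \eqref{l1} we may assume that $\tau$ is large. Put $n=\tau-1-\sqrt\tau$ and $\epsilon=\min\{\gamma M(0,0),e^{-C_1\tau}\}$, with $\gamma$ so small that $U(1)\ge\tilde U_0:=\epsilon1_{[-1,1]}\one$. By Duhamel's formula and \eqref{basic},
\[
U(1+n)\ge S(n)\tilde U_0-C\epsilon^{1+\delta}e^{Cn}\one,
\]
where $C$ does not depend on $C_1$. For $\mu=I'(r)$, the measure $\pi(dz)=e^{\mu z-nD(\mu)}q(\mu)^TS_n(dz)p(\mu)$ is a probability measure, and
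\[
\int e^{\pm(z-nr)/\sqrt n}\,\pi(dz)\le Ce^{n[D(\mu\pm n^{-1/2})-D(\mu)]\mp r\sqrt n}\le C.
\]
So half of its mass lies in $|z-nr|\le C\sqrt n$. Hence there is $z_0$ in this range such that $|S(n)\tilde U_0|\ge\epsilon e^{-nI(r)-C\sqrt n}$ on $[z_0-\frac12,z_0+\frac12]$. If $C_1$ is large, the nonlinear error is negligible, and $M(1+n,z_0)\ge\epsilon e^{-\tau I(r)-C\sqrt\tau}$. Apply \eqref{l1} during the remaining time $\sqrt\tau$.

\emph{Proof of \eqref{l3}.} Apply \eqref{l2} in $k=\lfloor\tau^{1/3}\rfloor$ steps of length $n=\tau/k$. Since $w(0,0)\le0$, the resulting bound is at least $\min\{0,w(0,0)-\tau I(r)\}-Cn-Ck\sqrt n$, whatever the sign of $I(r)$.

\emph{Proof of \eqref{l4}.} Choose $n_0$ so that $-nI(r)-C\sqrt n\ge\gamma n$ for $n\ge n_0$ and $r$ near $r_0$. Iterating \eqref{l2} with steps in $[n_0,2n_0]$ gives
\[
\ln\uU(\tau,r\tau)\ge\min\{w(0,0)+\gamma\tau,\,-2Cn_0\}
\]
for these $r$ and $\tau\ge n_0$. So $\uU\ge e^{-2Cn_0}$ on an interval of length proportional to $\tau$ around $r_0\tau$, once $\tau\ge C(1+|w(0,0)|)$. The spatially constant solution starting from a small multiple of $p(0)$ increases to a positive equilibrium, which is $\one$ by (H1). Comparison and continuous dependence give \eqref{l4} after a further time that depends only on $\epsilon$.
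\end{proof}

The next lemma says that, at points where $U$ is not close to $\one$, the truncation in \eqref{l3} can be removed.

\begin{lemma}\label{key}
Given $\epsilon,V>0$, there is $C_0$ such that, if $\uU(T,X)\le1-\epsilon$, $1\le\tau\le T$ and $|r|\le V$, then
\[
w(T-\tau,X-r\tau)\le\ln\uU(T,X)+\tau I(r)+C_0\tau^{2/3}.
\]
\end{lemma}
\begin{proof}
Let $\Xi=w(T-\tau,X-r\tau)-\tau I(r)$. By \eqref{l3} it suffices to show that $\Xi\le C\tau^{2/3}$, which is clear for bounded $\tau$. For large $\tau$ let $\tau'=C_1\tau^{2/3}\le\tau/2$. The velocity $r'=(r\tau-r_0\tau')/(\tau-\tau')$ is bounded independently of $C_1$, and $(\tau-\tau')I(r')\le\tau I(r)+C_2\tau'$. If $\Xi\ge C_2\tau'$, then \eqref{l3} gives $w(T-\tau',X-r_0\tau')\ge-C\tau^{2/3}$ with $C$ independent of $C_1$. For large $C_1$, \eqref{l4} then gives $\uU(T,X)>1-\epsilon$, a contradiction.
\end{proof}

Condition (a) implies that, for every $\eta>0$,
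\begin{equation}\label{d1}
w(0,y)\le-\lambda y+\eta|y|+C_\eta\qquad(y\in\R).
\end{equation}
If $\lambda<\lambda^*$, it also gives $\int_z^{(1+\eta)z}|U_0|=e^{-\lambda z+o(z)}$. Hence, as $z\to+\infty$,
\begin{equation}\label{d2}
w(0,y)\ge-\lambda z-o(z)\quad\text{for some }y=z+o(z).
\end{equation}

\begin{lemma}\label{plateau}
If $c_l^*<r'<r''<c^*$, then $U\to\one$ uniformly on $r't\le x\le r''t$. Under {\rm(a)} this holds for all $r''<c$, and $M(t,x)\le C_\eta e^{\ell(t,x)+\eta(t+|x|)}$ for every $\eta>0$. In particular, {\rm(a)} implies {\rm(b)}.
\end{lemma}
\begin{proof}
Suppose that $\uU(T,X)\le1-\epsilon$ along a sequence with $T\to\infty$ and $X/T\to r\in[r',r'']$. By Lemma \ref{key},
\begin{equation}\label{macro}
w(0,y)\le TI((X-y)/T)+o(T)\quad\text{for }y=O(T).
\end{equation}
If $r<c^*$, this fails for any fixed $y$ with $M(0,y)>0$. If $c^*\le r<c$, use \eqref{d2} with $z=(r-r_\lambda)T$. We get $-\lambda(r-r_\lambda)\le I(r_\lambda)=-\lambda(c-r_\lambda)$, which is false. The upper bound follows from \eqref{d1} and Lemma \ref{lin}(i).
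\end{proof}

\subsection{Upper bounds and a Harnack inequality}
In this subsection and the next we assume (a). We first isolate the part of the solution that is never smoothed. Fix $l$ such that both truncated kernels $k_i1_{[-l,l]}$ are nontrivial, and let $\cK^b$ be the convolution with them. Let $S^0(t)$ be the positive semigroup generated by $\cL-\cK^b$, and put $R(t)=S^0(t)U_0$. There is $\gamma_0>0$ such that
\begin{equation}\label{gap}
S^0(t)\big[e^{-\mu x}p(\mu)\big]\le e^{(D(\mu)-3\gamma_0)t-\mu x}p(\mu)\qquad(|\mu-\lambda|\le1).
\end{equation}
Together with \eqref{d1}, this gives
\begin{equation}\label{rough}
\int_{x-1}^{x+1}|R(t,y)|\,dy\le C_\eta e^{\ell(t,x)+\eta|x|-2\gamma_0t}.
\end{equation}
Under \eqref{pt}, the same bound holds for $|R(t,x)|$.

\begin{proposition}\label{harnack}
For all $\epsilon,\eta>0$ there are $\rho,T_0,C_{\epsilon,\eta}>0$ with the following property. Let $P=(T,X)$ satisfy $T\ge T_0$, $|X-cT|\le\rho T$ and $\uU(P)\le1-\epsilon$. Then, for every $Q\in[0,\infty)\times\R$,
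\[
\max\big\{M(Q),\,|U(Q)|-|R(Q)|\big\}\le C_{\epsilon,\eta}\,\uU(P)\,e^{\ell(Q-P)+\eta|Q-P|}.
\]
\end{proposition}
\begin{proof}
Put $w_P=\ln\uU(P)$. For $0\le\vartheta\le1$ define
\[
I_\vartheta(r)=\max_{|\mu-\lambda|\le\vartheta}\{\mu r-D(\mu)\},\qquad\mathcal V_\vartheta=[r_{\lambda-\vartheta},r_{\lambda+\vartheta}].
\]
Then $I_\vartheta=I$ on $\mathcal V_\vartheta$. For $\vartheta<\vartheta'$ and $r\notin\mathcal V_{\vartheta'}$, integration of $r-D'(\mu)$ gives
\begin{equation}\label{gain}
I_{\vartheta'}(r)-I_\vartheta(r)\ge\gamma(\vartheta'-\vartheta)^2+(\vartheta'-\vartheta)\operatorname{dist}(r,\mathcal V_{\vartheta'}).
\end{equation}
Let $C_0$ be the constant of Lemma \ref{key} for velocities in $\mathcal V_1$. Denote by $\mathcal P(\tau,\vartheta)$ the statement
\[
w(T-\tau,X-r\tau)\le w_P+\tau I_\vartheta(r)+C_0\tau^{2/3}\quad\text{for all }r\in\R .
\]
By Lemma \ref{key}, it needs to be checked only for $r\notin\mathcal V_\vartheta$. Fix a small $\vartheta_0\in(0,1/2]$.

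\textbf{Step 1.} We prove $\mathcal P(T,\vartheta_0)$. By Lemma \ref{plateau}, $M\ge1/2$ at the point $(1-\rho)T\cdot(1,c-\rho)$ when $T$ is large. Apply \eqref{l1} from that point with $V=|c|+2$. We get $w_P\ge-C\rho T$, where $C$ is independent of $\rho$. Then \eqref{d1}, with $\eta=\rho$, gives for large $T$
\[
w(0,X-rT)\le w_P+TI_0(r)+C\rho T(1+|r|).
\]
For $r\notin\mathcal V_{\vartheta_0}$ and small $\rho$, the last term is at most $T(I_{\vartheta_0}(r)-I_0(r))$ by \eqref{gain}.

\textbf{Step 2.} Suppose that $\mathcal P(\tau,\vartheta)$ holds. In the definition of $I_\vartheta$, restrict $\mu$ to a grid of mesh at most $1/\tau$ that has $O(\tau)$ points and contains $\lambda\pm\vartheta$. This changes $\tau I_\vartheta$ by a bounded amount. So $M(T-\tau,\cdot)$ is bounded by a sum of $O(\tau)$ exponentials. Lemma \ref{lin}(i) gives, for $t\ge T-\tau$ and all $x$,
\begin{equation}\label{prop}
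w(t,x)\le w_P+\max_{|\mu-\lambda|\le\vartheta}\{D(\mu)(t-T)-\mu(x-X)\}+C_1\tau^{2/3}.
\end{equation}
Take $t=T-\tau/2$ and use \eqref{gain}. We obtain $\mathcal P(\tau/2,\vartheta+C_2\tau^{-1/6})$, provided $\vartheta+C_2\tau^{-1/6}\le1$.

\textbf{Step 3.} Iterate Step 2 along $\tau=T,T/2,T/4,\dots$, and stop in $[\tau_*,2\tau_*)$. The increments of $\vartheta$ add up to at most $C\tau_*^{-1/6}$, which is less than $\vartheta_0$ for a large $\tau_*$ independent of $T$. So \eqref{prop} holds at all these scales with $\vartheta=2\vartheta_0$. Given $Q=(t,x)$, use the smallest of these scales with $\tau\ge T-t$. Then
\[
w(Q)\le w_P+\ell(Q-P)+C\vartheta_0|Q-P|+C(\tau_*+|t-T|)^{2/3}.
\]
For small $\vartheta_0$, this is the required bound on $M$.

\textbf{Step 4.} Since $U_t\le\cL U$,
\[
U(t)\le R(t)+\int_0^tS^0(t-t')\cK^bU(t')\,dt'.
\]
The truncated kernels are bounded and compactly supported. By Step 3, $|\cK^bU(t,x)|$ is therefore at most $C\uU(P)$ times the sum of the four functions $e^{\ell(Q-P)\pm\eta(t-T)\pm\eta(x-X)}$. If $\eta$ is small, \eqref{gap} shows that the integral above reproduces each of them up to a constant factor.
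\end{proof}

For large $t$, let $m_0(t)$ be the smallest $x\ge r_0t$ with $M(t,x)=1/2$. For the remaining $t$, put $m_0(t)=ct$. By Lemma \ref{plateau}, $m_0(t)=ct+o(t)$. For large $T$, there is a point within distance $1$ of $P=(T,m_0(T))$ where $\uU\le1/2$. Hence
\begin{equation}\label{up}
\max\big\{M(Q),\,|U(Q)|-|R(Q)|\big\}\le C_\eta e^{\ell(Q-P)+\eta|Q-P|}\qquad(Q\in[0,\infty)\times\R).
\end{equation}
After increasing $C_\eta$, this holds for all $T\ge0$. Exchanging the roles of $P$ and $Q$ in Proposition \ref{harnack}, we also get
\begin{equation}\label{down}
\uU(Q)\ge\min\big\{1-\epsilon,\,C^{-1}e^{\ell(Q-P)-\eta|Q-P|}\big\}
\end{equation}
when $T$ and $t$ are large and $Q=(t,x)$ satisfies $|x-ct|\le\rho t$.

\subsection{Entire solutions}
We now assume (H3) as well. Let $\cE$ be the set of continuous solutions $Y:\R^2\to(0,1]^2$, $Y\not\equiv\one$, such that for all $\epsilon,\eta>0$ and $P,Q\in\R^2$,
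\begin{equation}\label{EH}
\uY(P)<1-\epsilon\quad\Longrightarrow\quad|Y(Q)|\le C_{\epsilon,\eta}\uY(P)e^{\ell(Q-P)+\eta|Q-P|}.
\end{equation}
This set is translation invariant. Each $Y\in\cE$ satisfies, for all $\epsilon,\eta>0$,
\begin{equation}\label{two}
\min\{1-\epsilon,\,C^{-1}e^{\ell(Q)-\eta|Q|}\}\le\uY(Q)\le|Y(Q)|\le Ce^{\ell(Q)+\eta|Q|}.
\end{equation}
The constant depends only on $\epsilon$, $\eta$ and a positive lower bound for $|Y(0)|$ and $1-\uY(0)$, when such a bound is given.

\begin{lemma}\label{comp}
\begin{itemize}
\item[(i)] If $t_n\to\infty$, a subsequence of $U(t_n+t,m_0(t_n)+x)$ converges to some $Y\in\cE$ for all $t$ and almost all $x$. Under \eqref{pt} the convergence is locally uniform.
\item[(ii)] If $Y_n\in\cE$, and $|Y_n(0)|$ and $1-\uY_n(0)$ are bounded away from zero, then a subsequence converges locally uniformly to an element of $\cE$.
\item[(iii)] If $Y_n\in\cE$ and $Y_n(0)\to0$, then $Y_n/Y_{n,1}(0)\to e^{\ell}p(\lambda)$ locally uniformly.
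\end{itemize}
\end{lemma}
\begin{proof}
Let $a$ be the principal eigenvalue of $F'(0)$. Then $a<D(\lambda)=\lambda c$.

(i), (ii). Call the sequence $U_n$. Let $R_n$ be the corresponding translates of $R$ in case (i), and $R_n=0$ in case (ii). The functions $\cK U_n$ are bounded and equicontinuous, so we may assume that they converge locally uniformly to some $f$. For fixed $x$, consider the solutions $y:\R\to[0,1]^2$ of
\begin{equation}\label{ode}
y'=F(y)+f(t,x)
\end{equation}
that satisfy \eqref{two} along the line $\R\times\{x\}$. We claim that there is at most one. The difference of two of them solves $\Delta'=\mathcal B(t)\Delta$, where $\mathcal B(t)$ is an average of $F'$ over the segment joining them.
\begin{itemize}
\item If $c>0$, then $\Delta=O(e^{(\lambda c-\eta)t})$ and $\mathcal B(t)\to F'(0)$ as $t\to-\infty$, and $a<\lambda c$.
\item If $c<0$, both solutions tend to $\one$ as $t\to-\infty$, and $F'(\one)$ is a stable matrix by \eqref{basic}.
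\item If $c=0$, then $\mathcal B(t)$ is bounded entrywise by a stable cooperative matrix, by (H3).
\end{itemize}
In each case, integration from $-\infty$ gives $\Delta=0$.

Call a sequence $x_n\to x$ good if $R_n(t,x_n)\to0$ for almost every $t$. By \eqref{up} and \eqref{down}, or by \eqref{two} in case (ii), every limit point of $U_n(\cdot,x_n)$ is then such a solution. By \eqref{rough}, $R_n\to0$ in $L^1_{\rm loc}(\R^2)$. So, along a subsequence, the constant sequence $x$ is good for almost every $x$. In case (ii), and under \eqref{pt}, all convergent sequences are good.

The set of pairs $(x,y)$ satisfying \eqref{ode} and \eqref{two} is compact over bounded sets of $x$, for locally uniform convergence of $y$. Hence a solution $Y(\cdot,x)$ exists for every $x$, and by uniqueness it is continuous in $x$. This proves the convergence. Dominated convergence gives $f=\cK Y$. Inequality \eqref{EH} passes to the limit almost everywhere, and then holds everywhere by continuity.

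(iii) Put $Z_n=Y_n/Y_{n,1}(0)$. By \eqref{EH}, $|Z_n|\le C_\eta e^{\ell+\eta|\cdot|}$ and $Y_n\to0$ locally uniformly. Since $a<\lambda c$,
\[
Z_n(t,x)=\int_0^\infty e^{\tau F'(0)}\Big[\cK Z_n-\frac{N(Y_n)}{Y_{n,1}(0)}\Big](t-\tau,x)\,d\tau .
\]
The term with $N$ tends to zero by \eqref{basic} and dominated convergence. The term with $\cK$ is locally equicontinuous. So a subsequence converges locally uniformly to a positive solution $Z$ of $Z_t=\cL Z$ with
\begin{equation}\label{ZH}
|Z(Q)|\le C_\eta\underline Z(P)e^{\ell(Q-P)+\eta|Q-P|}\quad\text{for all }P,Q,\eta .
\end{equation}
The same formula shows that normalized translates of $Z$ are relatively compact.

Fix $\mathbf e\in\R^2$ and $i\in\{1,2\}$, and let $K=\sup_PZ_i(P+\mathbf e)/Z_i(P)$. Choose $i$ so that $K$ is largest. Translating along a maximizing sequence, we get a solution $\tilde Z$ satisfying \eqref{ZH} such that $K\tilde Z-\tilde Z(\cdot+\mathbf e)\ge0$, with equality at the origin in component $i$. By Lemma \ref{lin}(ii), $\tilde Z_i(\cdot+\mathbf e)=K\tilde Z_i$ for $t\le0$. Applying this $n$ times inside the half-plane and using \eqref{ZH}, we find $K^n\le C_\eta e^{n\ell(\mathbf e)+n\eta|\mathbf e|}$. So $K\le e^{\ell(\mathbf e)}$. As this also holds for $-\mathbf e$, we have $Z=e^\ell Z(0)$. The equation forces $Z(0)=p(\lambda)$.
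\end{proof}

\begin{proposition}\label{liou}
The profile $\Phi$ of Theorem \ref{T1} exists, is unique, and has strictly decreasing components. Every $Y\in\cE$ is a translate of $\Phi(x-ct)$.
\end{proposition}
\begin{proof}
\textbf{Step 1. Comparison behind the front.} By \eqref{basic}, there are $\epsilon_0,g_1,h_1>0$ such that $g'\le g_1$ and $h'\le h_1$ on $[1-\epsilon_0,1]$, and $g_1h_1<g'(0)h'(0)$. Replacing $g'(0),h'(0)$ by $g_1,h_1$ in $L$ gives a principal eigenvalue $D_1<D$.

Let $Y,\tilde Y$ be continuous entire solutions with values in $[0,1]^2$, and let $Y$ satisfy the upper bound in \eqref{two}. We claim that if $\tilde Y\le Y$ on $\{\uY<1-\epsilon_0\}$, then $\tilde Y\le Y$ everywhere.

Indeed, $\Delta=(\tilde Y-Y)_+$ is nonzero only where $\uY\ge1-\epsilon_0$. So $|\Delta|\le C|Y|$, and $\Delta$ is a lower solution of the linear system with coefficients $g_1,h_1$. For $t_0<t$ we get
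\[
|\Delta(t,x)|\le C\sum_\pm e^{\lambda ct_0+\eta|t_0|+D_1(\lambda\pm\eta)(t-t_0)-(\lambda\pm\eta)x}.
\]
Since $D_1(\lambda)<\lambda c$, the right side tends to $0$ as $t_0\to-\infty$ when $\eta$ is small.

\textbf{Step 2. Sliding.} Let $Y\in\cE$, fix $\tau\in\R$, and put $Y^z=Y(\cdot+\tau,\cdot+z)$. For all large $z$, \eqref{EH} gives $Y^z\le Y$ on $\{\uY<1-\epsilon_0\}$, hence everywhere. Let $z^*$ be the smallest number in $[c\tau,\infty)$ such that $Y^z\le Y$ for all $z\ge z^*$.

Suppose that $z^*>c\tau$. By Step 1, there are $z_n\to z^*$, an index $i$ and points $P_n$ with $\uY(P_n)<1-\epsilon_0$ and $Y_i^{z_n}(P_n)>Y_i(P_n)$. Since $\ell(\tau,z^*)<0$, Lemma \ref{comp}(iii) shows that $|Y(P_n)|$ stays away from zero. By Lemma \ref{comp}(ii), a subsequence of $Y(P_n+\cdot)$ converges to some $\tilde Y\in\cE$. It satisfies $\tilde Y^{z^*}\le\tilde Y$, with equality at the origin in component $i$. Lemma \ref{lin}(ii) gives $\tilde Y_i^{z^*}(0,x)=\tilde Y_i(0,x)$ for all $x$. As $x\to+\infty$, this contradicts Lemma \ref{comp}(iii).

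Thus $z^*=c\tau$ for every $\tau$, and $Y=\Phi(x-ct)$ with $\Phi$ nonincreasing. The same touching argument with $\tau=0$ shows that both components are strictly decreasing. By \eqref{two}, $\Phi(-\infty)=\one$.

\textbf{Step 3. The tail.} Let $\hat\Phi$ and $\hat N$ be the integrals of $e^{\mu x}\Phi$ and $e^{\mu x}N(\Phi)$ over $\R$. By \eqref{two}, they are analytic for $0<\re\mu<\lambda$ and $0<\re\mu<(1+\delta)\lambda$, respectively. The equation gives
\[
(L(\mu)-c\mu)\hat\Phi(\mu)=\hat N(\mu).
\]
By Lemma \ref{lin}(iii), the matrix is invertible on $\re\mu=\lambda$ except at $\mu=\lambda$. Near that point its inverse is $p(\mu)q(\mu)^T/(D(\mu)-c\mu)$ plus an analytic term. Also $q(\lambda)\cdot\hat N(\lambda)>0$ by \eqref{basic}. Hence $(\lambda-\mu)^{j+1}\hat\Phi(\mu)$ is analytic on $0<\re\mu\le\lambda$, and its value at $\lambda$ is a positive multiple of $p(\lambda)$.

We use Ikehara's theorem in the form of \cite[Proposition 2.3]{CC}. It states that if $f>0$ is nonincreasing and $(\lambda-\mu)^{j+1}\int_0^\infty e^{\mu x}f\,dx$ extends analytically from $\re\mu<\lambda$ to the line $\re\mu=\lambda$, with value $K$ at $\lambda$, then $x^{-j}e^{\lambda x}f(x)\to K/j!$. This gives \eqref{tail} after a translation.

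\textbf{Step 4. Existence and uniqueness.} Data satisfying (a) exist, so Lemma \ref{comp}(i) and the steps above provide a profile. Let $\Phi,\tilde\Phi$ be two profiles satisfying \eqref{tail}. They are positive by \eqref{l1}. By \eqref{tail} and Step 1, $\tilde\Phi(\cdot+z)\le\Phi$ for all large $z$. Suppose that we can decrease $z$ only down to some $z^*>0$. For $z$ slightly smaller, Step 1 and \eqref{tail} place a point of violation in a fixed compact set. So the two profiles touch at $z=z^*$. By Lemma \ref{lin}(ii) they then share a component, which contradicts \eqref{tail}. Hence $\tilde\Phi\le\Phi$, and by symmetry they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

(a)$\Rightarrow$(b) is contained in Lemma \ref{plateau}.

(a)$\Rightarrow$(c). By Lemma \ref{comp} and Proposition \ref{liou}, every limit of $U(t,m_0(t)+\cdot)$ has the form $\Phi(\cdot+x_0)$. The condition $M(t,m_0(t))=1/2$ determines $x_0$. With $m=m_0-x_0$, we obtain convergence on bounded sets around $m(t)$. Ahead of the front we use \eqref{up}. Behind it we use \eqref{down} for $x\ge(c-\rho)t$, and Lemma \ref{plateau} for $x\le(c-\rho)t$. Under \eqref{pt}, all these bounds are pointwise.

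(c)$\Rightarrow$(b). Lemma \ref{plateau} shows that $m(t)-r_0t\to\infty$. So $U(t,m(t)+\cdot)\to\Phi$ in $L^1_{\rm loc}$. By continuous dependence, $U(t+\tau,m(t)+\cdot)\to\Phi(\cdot-c\tau)$ uniformly for $\tau\in[0,1]$. Comparing with (c) at time $t+\tau$, we get $m(t+\tau)-m(t)\to c\tau$ uniformly. Hence $m(t)/t\to c$, and (b) follows.

(b)$\Rightarrow$(a). Let $r<c<r'$ and $T=y/(r'-r)$, with $y\to+\infty$. By (b), $\uU(T,X)\le1/2$ for some $X=r'T+O(1)$. So \eqref{macro} gives
\[
\limsup_{y\to+\infty}\frac{w(0,y)}{y}\le\frac{I(r)}{r'-r}.
\]
Let $r'\downarrow c$. Then take $r=r_\lambda$ if $\lambda<\lambda^*$, and let $r\uparrow c^*$ if $\lambda=\lambda^*$. The right side becomes $-\lambda$. This proves \eqref{d1}, and hence (a) when $\lambda=\lambda^*$.

Let $\lambda<\lambda^*$ and suppose that (a) fails. Then $\int_{x_n}^\infty|U_0|\le e^{-\lambda\theta x_n}$ for some $\theta>1$ and $x_n\to\infty$. Together with \eqref{d1}, this gives, for each small $\eta>0$ and uniformly in $y$,
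\[
M(0,y)\le e^{o(x_n)}\big[e^{-(\lambda+\eta)y+\eta x_n}+e^{-(\lambda-\eta)y-\eta\theta x_n}\big].
\]
Define $T_n$ by $(c-r_\lambda)T_n=(1+\theta)x_n/2$. For $r<c$, Lemma \ref{lin}(i) yields
\[
w(T_n,rT_n)\le(\lambda+\eta)(c-r)T_n-\tfrac12\eta(\theta-1)x_n+C\eta^2T_n+o(T_n).
\]
If $\eta$ is small and then $r$ is close to $c$, the right side tends to $-\infty$. This contradicts (b). \qed

\section{The position of the front}

Write $q=q(\lambda)$, $\sigma^2=D''(\lambda)$, $\bar r=c-r_\lambda$ and $\kappa=(\sqrt{2\pi}\,\sigma^3)^{-1}$. In the critical case $\lambda=\lambda^*$, put
\[
\mathcal M=\int_0^\infty ye^{\lambda^*y}|U_0(y)|\,dy\in[0,\infty].
\]

\begin{theorem}\label{T2}
Assume {\rm(a)} and {\rm(H3)}. For large $t$ the equation
\begin{equation}\label{pos}
t^{-3/2}\int_\R(1+y_+)\exp\Big(-tI\Big(\frac{X-y}{t}\Big)\Big)\,q\cdot U_0(y)\,dy=1
\end{equation}
has a largest root $X=\bar m(t)$. There is $d\in\R$ such that the function $m$ in Theorem \ref{T1} satisfies
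\[
m(t)=\bar m(t)+d+o(1).
\]
If $\lambda<\lambda^*$, then $e^{\lambda d}=(\sqrt{2\pi}\,\sigma\bar r)^{-1}$. If $\lambda=\lambda^*$ and $\mathcal M=\infty$, then $e^{\lambda d}=2\kappa$.
\end{theorem}

\begin{corollary}\label{expl}
Assume {\rm(a)} and {\rm(H3)}.
\begin{itemize}
\item[(i)] If $\lambda=\lambda^*$, then $m(t)-c^*t+\frac{3}{2\lambda^*}\ln t$ has a finite limit when $\mathcal M<\infty$, and tends to $+\infty$ when $\mathcal M=\infty$.
\item[(ii)] If $\lambda=\lambda^*$, $\mathcal M=\infty$ and $e^{\lambda^*y}|U_0(y)|$ grows at most polynomially, then
\[
m(t)=c^*t+\frac1{\lambda^*}\ln\Big(\frac{2\kappa}{t^{3/2}}\int_0^\infty ye^{\lambda^*y-\frac{y^2}{2\sigma^2t}}\,q\cdot U_0(y)\,dy\Big)+o(1).
\]
\item[(iii)] If $\lambda<\lambda^*$ and $q\cdot U_0(y)\sim Ky^\nu e^{-\lambda y}$, then $m(t)=ct+\lambda^{-1}\ln(K(\bar rt)^\nu)+o(1)$.
\end{itemize}
\end{corollary}

For example, if $q\cdot U_0(y)\sim Ky^\nu e^{-\lambda^*y}$ with $\nu>-2$, then (ii) gives the correction $\frac{\nu-1}{2\lambda^*}\ln t$ and an explicit constant. This agrees with the coefficient found for the classical equation in \cite{AGX}.

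\subsection{Preliminaries}
We pass to the moving frame by setting
\begin{gather*}
W(t,x)=e^{\lambda x}U(t,ct+x),\qquad n(t,x)=e^{\lambda x}N(U(t,ct+x)),\\
s(t)=m(t)-ct,\qquad E(t)=e^{\lambda s(t)},\qquad W_0=W(0,\cdot).
\end{gather*}
The functions
\[
J(r)=I(c-r)+\lambda r,\qquad J^*(\xi)=D(\lambda-\xi)-c(\lambda-\xi)
\]
are Legendre transforms of each other. We have $J\ge0$, $J(\bar r)=J'(\bar r)=0$ and $J''(\bar r)=\sigma^{-2}$. Define
\[
\nu_{T,b}(dy)=e^{-TJ((y-b)/T)}\,q\cdot W_0(y)\,dy,\qquad H(T,b)=\int(1+y_+)\,\nu_{T,b}(dy).
\]
With $t=T$ and $X=cT+b$, equation \eqref{pos} reads $e^{\lambda b}=T^{-3/2}H(T,b)$.

\begin{lemma}\label{Hlem}
Assume {\rm(a)}, and let $T\to\infty$ and $b=o(T)$.
\begin{itemize}
\item[(i)] $H(T,b)=e^{o(T)}$. For each $\epsilon>0$, the integral of any polynomial in $|y|$ and $T$ against $\nu_{T,b}$ over $|y/T-\bar r|\ge\epsilon$ is exponentially small.
\item[(ii)] The largest root $\bar s(T)=\bar m(T)-cT$ exists, is $C^1$ and is $o(T)$. With $G(T)=\ln H(T,\bar s(T))=\lambda\bar s(T)+\frac32\ln T$, we have $\ln H(T,b)=G(T)+o(|b-\bar s(T)|)$.
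\item[(iii)] If $\lambda=\lambda^*$, then $G'(T)\ge-CT^{-2}$. Hence $G$ has a limit $G_\infty>-\infty$, which is finite exactly when $\mathcal M<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{d1}, the mass of $W_0$ on $[y-1,y+1]$ is at most $C_\eta e^{\eta|y|}$. Also $J(r)\ge\gamma_\epsilon(1+|r|)$ for $|r-\bar r|\ge\epsilon$. This gives the upper bounds in (i), and $H(T,b)\le C_\eta e^{\eta(T+|b|)}$ for every $b$. The lower bound comes from \eqref{d2} with $z=\bar rT$ if $\lambda<\lambda^*$, and from $U_0\not\equiv0$ if $\lambda=\lambda^*$.

Let $\langle\cdot\rangle$ be the average with weight $(1+y_+)\nu_{T,b}$, and put $r=(y-b)/T$. By (i), $\varphi:=\partial_b\ln H=\langle J'(r)\rangle\to0$. So $\lambda b-\ln H$ increases at a rate at least $\lambda/2$ in some zone $|b|\le\rho T$, and it is $o(T)$ at $b=0$. Thus the zone contains exactly one root, which is $o(T)$. The upper bound on $H$ excludes roots above the zone. This proves (ii).

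If $\lambda=\lambda^*$, then $J^*(\xi)\ge\gamma\xi^2$, and so $\partial_T\ln H=\langle J^*(J'(r))\rangle\ge\gamma\varphi^2$. Differentiating the two expressions for $G$ gives
\[
\Big(1-\frac\varphi\lambda\Big)G'\ge\gamma\varphi^2-\frac{3\varphi}{2\lambda T}\ge-\frac C{T^2}.
\]
If $\mathcal M<\infty$, then $H$ is bounded. Conversely, if $G$ is bounded, then $\bar s=O(\ln T)$, and Fatou's lemma gives $\mathcal M<\infty$.
\end{proof}

For $\tau\ge0$ and an affine function $\omega$, define the row vector
\[
\psi_\omega(\tau,\zeta)=\frac1{2\pi i}\int_{\xi_0+i\R}\omega(\xi)\,e^{\xi^2-\xi\zeta}\,q^Te^{\tau[L(\lambda-\xi)-c(\lambda-\xi)]}\,d\xi .
\]
It does not depend on $\xi_0\in\R$. We write $\psi_0$ when $\omega=1$, and $\psi_{1,\theta}$ when $\omega(\xi)=\xi-J'(\theta)$ with $|\theta|\le1$. By Lemma \ref{lin}(iii),
\begin{equation}\label{ch}
|\psi_\omega(\tau,\zeta)|\le Ce^{\tau J^*(\xi)-\xi\zeta}\quad\text{locally uniformly in }\xi\in\R .
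\end{equation}
If $\psi(t,x)=\psi_\omega(T'-t,x-b)$, then $e^{\lambda(y-ct)}\psi(t,y-ct)$ solves the adjoint of $U_t=\cL U$. Therefore
\begin{equation}\label{id}
\int\psi W(T,x)\,dx=\int\psi W(0,x)\,dx-\int_0^T\!\!\int\psi\,n\,dx\,dt\qquad(T\le T').
\end{equation}
Since $\psi_0(0,\zeta)=(4\pi)^{-1/2}e^{-\zeta^2/4}q^T$ and the adjoint system is cooperative, $\psi_0\ge0$.

\begin{lemma}\label{saddle}
As $\tau\to\infty$, uniformly for bounded $r=\zeta/\tau$,
\begin{align*}
\psi_0(\tau,\zeta)&=\tau^{-1/2}e^{-\tau J(r)}\,[a_0(r)+o(1)],\\
\psi_{1,\theta}(\tau,\zeta)&=\tau^{-3/2}e^{-\tau J(r)}\,[(\zeta-\theta\tau)a_1(r,\theta)+a_2(r,\theta)+o(1)].
\end{align*}
The $a_i$ are continuous, $a_0$ has positive entries, and $a_0(\bar r)=q^T/(\sqrt{2\pi}\sigma)$. If $\lambda=\lambda^*$, then $a_1(0,0)=\kappa q^T$. Moreover, for all $\tau\ge1$, $\zeta\in\R$ and $|\xi|\le1$,
\begin{equation}\label{glob}
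\tau^{1/2}|\psi_0(\tau,\zeta)|+\frac{\tau^{3/2}|\psi_{1,\theta}(\tau,\zeta)|}{1+|\zeta-\theta\tau|}\le Ce^{\tau J^*(\xi)-\xi\zeta}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\xi_0=J'(r)$ and $\mu=\lambda-\xi_0$. By Lemma \ref{lin}(iii), only a small neighborhood of $\xi_0$ matters. There $e^{\tau L}$ equals $e^{\tau D}pq^T$ up to an exponentially smaller term. The phase $J^*(\xi)-\xi r$ has a nondegenerate saddle at $\xi_0$, with value $-J(r)$. Laplace's method gives
\[
\psi_\omega=\tau^{-1/2}e^{-\tau J(r)}\big[\omega(\xi_0)a_0(r)+\tau^{-1}a_\omega(r)+o(\tau^{-1})\big],\qquad a_0=\frac{e^{\xi_0^2}(q\cdot p(\mu))\,q(\mu)^T}{\sqrt{2\pi D''(\mu)}},
\]
where $a_\omega$ is continuous in $r$ and linear in $\omega$. Both expansions follow, with $a_1=a_0(r)(J'(r)-J'(\theta))/(r-\theta)$. They imply \eqref{glob} for large $\tau$ and $|r|\le V$, since $J(r)\ge\xi r-J^*(\xi)$. In the remaining cases, with $V$ large, use \eqref{ch} with exponent $\pm2$.
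\end{proof}

Given $T$ and $b=o(T)$, we shall use the test function
\begin{equation}\label{test}
\psi(t,x)=\begin{cases}\psi_0(T-t,x-b)&\text{if }\lambda<\lambda^*,\\ \psi_{1,\theta}(T+\tau_0-t,x-b),\quad\theta=b_-/(T+\tau_0),&\text{if }\lambda=\lambda^*,\end{cases}
\end{equation}
where $\tau_0\ge1$ is fixed. The second function changes sign near the line $x=b+\theta(T+\tau_0-t)=b_+-\theta t$.

Write $n=n_1+n_2$, where $n_2$ is the restriction of $n$ to the set on which $|U|\le2|R|$. Off this set, \eqref{up} is a pointwise bound on $U$, and this will control $n_1$. The next lemma controls $n_2$.

\begin{lemma}\label{n2}
The integral of $|\psi||n_2|$ over $[T/2,T]\times\R$ is exponentially small. There is a bounded function $\varepsilon$ with $\varepsilon(+\infty)=0$ such that
\[
\int_0^T\!\!\int|\psi||n_2|\le CT^{-3/2}\int(1+|y|+b_++\bar rT)\,\varepsilon(y)\,\nu_{T,b}(dy)+O(e^{-\gamma T}).
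\]
If $\lambda=\lambda^*$ and $\mathcal M<\infty$, then $\int(1+|x|)|n_2(t,x)|\,dx\le Ce^{-\gamma t}$.
\end{lemma}
\begin{proof}
The first claim follows from $|N(U)|\le C|U|$, \eqref{rough}, and \eqref{ch} with small $\xi$ of both signs. By \eqref{basic} and \eqref{gap},
\[
|n_2(t,x)|\le\varepsilon_1(t,x)\int|W_0(x-z)|\,\Sigma_t(dz),\qquad\int e^{-\xi z}\,\Sigma_t(dz)\le Ce^{t(J^*(\xi)-3\gamma_0)}
\]
for $|\xi|\le1$. Here $\Sigma_t$ is a positive measure, and $\varepsilon_1=\min\{1,|R(t,ct+x)|\}^\delta$ tends to $0$ as $x\to+\infty$, because $U_0(+\infty)=0$. This gives the last claim.

For $t\le T/2$, apply \eqref{glob} with $\xi=J'((y-b)/T)$ truncated at $\pm\xi_1$, where $\xi_1$ is small. We get
\[
|\psi(t,y+z)|\le CT^{-3/2}(1+|y|+b_++\bar rT)\,e^{TJ^*(\xi)-\xi(y-b)}\,(1+t+|z|)e^{\xi_1|z|+C\xi_1t}.
\]
Define
\[
\varepsilon(y)=\int_0^\infty\!\!\int(1+t+|z|)e^{\xi_1|z|+C\xi_1t}\varepsilon_1(t,y+z)\,\Sigma_t(dz)\,dt.
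\]
It is bounded and tends to zero at $+\infty$ by dominated convergence. Where the truncation is inactive, $TJ^*(\xi)-\xi(y-b)=-TJ((y-b)/T)$. The other values of $y$ contribute an exponentially small amount, as in Lemma \ref{Hlem}(i).
\end{proof}

\subsection{Proof of Theorem \ref{T2} for $\lambda<\lambda^*$}
Take $b=s(T)+K$ in \eqref{id} and \eqref{test}, with $K>0$ fixed. By Theorem \ref{T1} and \eqref{up}, the left side of \eqref{id}, divided by $E(T)$, tends to
\[
\int\psi_0(0,\zeta-K)e^{\lambda\zeta}\Phi(\zeta)\,d\zeta .
\]
By \eqref{tail}, this tends to $q\cdot p(\lambda)=1$ as $K\to\infty$.

Fix $0<\xi_1<\min\{\delta\lambda,\lambda^*-\lambda\}$, so that $J^*(-\xi_1)<0$. By \eqref{up} and $|N(U)|\le C|U|^{1+\xi_1/\lambda}$,
\[
|n_1(T-\tau,s(T)+\zeta)|\le C_\eta E(T)e^{-\xi_1\zeta+\eta(|\zeta|+\tau)}.
\]
Use \eqref{ch} with $\xi=-\xi_1\pm2\eta$, according to the sign of $\zeta$. For small $\eta$ this gives $\iint|\psi||n_1|\le CE(T)e^{-\gamma K}$.

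By Lemmas \ref{Hlem}--\ref{n2}, the initial term and the $n_2$ term together equal
\[
\frac{1+o(1)}{\sqrt{2\pi}\,\sigma\bar r}\,T^{-3/2}H(T,b)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma\bar r}\,e^{\lambda\bar s(T)+o(|b-\bar s(T)|)}.
\]
So $s-\bar s$ is bounded. Letting $T\to\infty$ and then $K\to\infty$ gives the stated limit. \qed

\subsection{Proof of Theorem \ref{T2} for $\lambda=\lambda^*$}
Set $s=\bar s=0$ on an initial time interval, and put $d(t)=s(t)-\bar s(t)$. This function is locally bounded and is $o(t)$. By \eqref{basic} and \eqref{up} with $T=t$,
\begin{equation}\label{n1}
|n_1(t,x)|\le CE(t)e^{-\gamma|x-s(t)|}.
\end{equation}

Consider a sequence $T\to\infty$ and numbers $\varrho=\varrho(T)\ge0$, $\varrho=o(T)$, such that $d(t)\le\varrho+C$ for $t\le T$. Put $b=\bar s(T)+\varrho$ and $\Theta=G(T)+\lambda\varrho$. Lemma \ref{Hlem}(iii) gives $\Theta\ge-C$ and, for $t\le T$,
\begin{equation}\label{set}
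e^{\lambda b}=T^{-3/2}e^\Theta,\qquad E(t)\le C(1+t)^{-3/2}e^\Theta,\qquad b_-\le C\ln T,\qquad\lambda b_+\le\Theta_+ .
\end{equation}
In particular, $\theta t\le C\ln(2+t)$ for $t\le T$. We evaluate the terms of \eqref{id} with the test function \eqref{test}, letting first $T\to\infty$ and then $\tau_0\to\infty$.

\textbf{Step 1. The final time.} Suppose that $s(T)-b\to d'\in[-\infty,\infty)$. By Theorem \ref{T1} and \eqref{up},
\[
e^{-\lambda b}\int\psi W(T,x)\,dx\to\int\psi_{1,0}(\tau_0,\zeta)e^{\lambda\zeta}\Phi(\zeta-d')\,d\zeta,
\]
where the limit is $0$ if $d'=-\infty$. Now use \eqref{tail} and Lemma \ref{saddle}, with $\xi=\pm\tau_0^{-1/2}$ in \eqref{glob} for domination. As $\tau_0\to\infty$, the last integral tends to
\[
\kappa e^{\lambda d'}\int_0^\infty z^2e^{-z^2/(2\sigma^2)}\,dz=\tfrac12e^{\lambda d'}.
\]

\textbf{Step 2. Late times.} For $T/2\le t\le T$, \eqref{set} gives $s(t)\le b+C$. Hence $(1+|s(t)-b|)E(t)\le Ce^{\lambda b}$. By \eqref{glob} with $\xi=0$ and by \eqref{n1},
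\[
e^{-\lambda b}\int_{T/2}^T\!\int|\psi||n_1|\le C\int_{\tau_0}^{T+\tau_0}(\tau^{-3/2}+\theta\tau^{-1/2})\,d\tau\le C\tau_0^{-1/2}+o(1),
\]
with $C$ independent of $\tau_0$. The contribution of $n_2$ is $o(1)$ by Lemma \ref{n2}.

\textbf{Step 3. Early times when $\Theta\to\infty$.} Write $\nu=\nu_{T,b}$. For each $K$, we have $\nu((-\infty,K\Theta])\le e^{o(\Theta)}$ and $\Theta\,\nu((K\Theta,\infty))\le H(T,b)/K\le e^\Theta/K$. Therefore
\begin{equation}\label{mass}
\Theta\,\nu(\R)=o(e^\Theta).
\end{equation}
Since $y-b_+=1+y_++O(\Theta+y_-)$, Lemmas \ref{Hlem} and \ref{saddle} give
\[
e^{-\lambda b}\int\psi W(0,y)\,dy=(\kappa+o(1))e^{-\Theta}H(T,b)+o(1)=\kappa e^{-\lambda\varrho+o(\varrho)}+o(1).
\]
Lemma \ref{n2} and \eqref{mass} show that $\iint|\psi||n_2|=o(e^{\lambda b})$.

It remains to treat $n_1$ for $t\le T/2$. Let $\psi^0(t,x)=\psi_0(T+\tau_0-t,x-b)$. By Lemma \ref{saddle},
\[
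|\psi|\,|n_1|\le C\frac{\Theta}{T}\,\psi^0n+CT^{-3/2}\big(\ln(2+t)+|x|1_{\{|x|>2\Theta/\lambda\}}\big)|n_1| .
\]
Identity \eqref{id} for $\psi^0\ge0$ bounds $\iint\psi^0n$ by $\int\psi^0W(0,y)\,dy\le CT^{-1/2}\nu(\R)$. So the first term contributes $o(e^{\lambda b})$, by \eqref{mass}.

Since $s(t)\le\Theta/\lambda+C$, we have $|x|\le2|x-s(t)|+s(t)_-+C$ when $|x|>2\Theta/\lambda$. By \eqref{n1}, the $x$-integral of the second term is at most
\[
CT^{-3/2}\big(\ln(2+t)+s(t)_-\big)E(t)\le CT^{-3/2}\ln(2+t)\big(E(t)+(1+t)^{-3/2}\big).
\]
After division by $e^{\lambda b}=T^{-3/2}e^\Theta$, this tends to zero for each $t$. By \eqref{set} it is dominated by $C(1+t)^{-3/2}\ln(2+t)$, so its integral tends to zero.

Combining the three steps, we obtain
\begin{equation}\label{concl}
\tfrac12e^{\lambda d'}=\lim\kappa e^{-\lambda\varrho+o(\varrho)}\qquad\text{whenever }\Theta\to\infty\text{ and }s(T)-b\to d'.
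\end{equation}

\textbf{Step 4. The case $\mathcal M=\infty$.} We first show, for any value of $\mathcal M$, that $d(\cdot)$ is bounded above. Otherwise there is a sequence with $d(T)\to\infty$ and $d(t)\le d(T)+1$ for $t\le T$. With $\varrho=d(T)$ we have $b=s(T)$, and \eqref{concl} reads $\frac12=0$.

So we may take $\varrho=0$ from now on. If $\mathcal M=\infty$, then $\Theta=G(T)\to\infty$. By \eqref{concl}, every limit point $d'$ of $d(\cdot)$ satisfies $e^{\lambda d'}=2\kappa$.

\textbf{Step 5. The case $\mathcal M<\infty$.} Now $\Theta\to G_\infty<\infty$ and $E(t)\le C(1+t)^{-3/2}$. By Lemma \ref{saddle},
\[
T^{3/2}\psi(t,x)\to\chi(x):=\kappa x\,q^T+a_2(0,0)\quad\text{for fixed }(t,x),
\]
and $T^{3/2}|\psi|\le C(|x|+\ln(2+t))$ for $t\le T/2$. This bound is integrable against $W_0$. It is also integrable against $n$ over $(0,\infty)\times\R$, by \eqref{n1} and Lemma \ref{n2}. Dominated convergence and Steps 1 and 2 give
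\[
\tfrac12e^{\lambda d(T)}\to e^{-G_\infty}\Lambda,\qquad\Lambda=\int\chi W_0\,dx-\int_0^\infty\!\!\int\chi\,n\,dx\,dt .
\]
It remains to prove that $\Lambda>0$.

For $a\in\R$ let $\Lambda_a(t)=\int\chi(x-a)W(t,x)\,dx$. Pass to the limit in \eqref{id} on a fixed time interval, and use the mass balance $\frac d{dt}\int q\cdot W=-\int q\cdot n$. We get
\[
\Lambda_a'(t)=-\int\chi(x-a)n(t,x)\,dx,\qquad\Lambda_0(t)\to\Lambda .
\]
Since $s(t)\to-\infty$, \eqref{up} and $|W|\le2e^{\lambda x}$ show that $\int_{x\le K}(1+|x|)|W|\to0$ for each $K$. The boundedness of $\Lambda_0$ then bounds $\int x_+|W|$. So $\int|W|\to0$, and $\Lambda_a(t)\to\Lambda$ for every $a$.

For large $t$, Theorem \ref{T1} and $N(\Phi)\not\equiv0$ give $\int q\cdot n\ge\gamma E(t)$. Also $\int(1+|x-s(t)|)|n|\le CE(t)$, by \eqref{n1}, Lemma \ref{n2} and $s(t)=o(t)$. Hence there is $K$ such that $\Lambda_a'(t)\ge0$ whenever $t$ is large and $a\ge s(t)+K$.

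There are arbitrarily large $t_0$ with $s(t)\le s(t_0)+1$ for all $t\ge t_0$. For such $t_0$ and $a=s(t_0)+K+1$, we have $\Lambda\ge\Lambda_a(t_0)$. Finally, Fatou's lemma gives
\[
\liminf_{t_0\to\infty}\frac{\Lambda_a(t_0)}{E(t_0)}\ge\int\chi(\zeta-K-1)e^{\lambda\zeta}\Phi(\zeta)\,d\zeta=+\infty .
\]
Thus $\Lambda>0$. \qed

\begin{proof}[Proof of Corollary \ref{expl}]
Part (i) follows from Theorem \ref{T2} and Lemma \ref{Hlem}(iii). In (ii), $H(T,b)$ is bounded by a polynomial in $T$ and $|b|$, so $\bar s=O(\ln T)$. Then $TJ((y-\bar s)/T)=y^2/(2\sigma^2T)+o(1)$ for $|y|\le\sqrt T\ln T$, and the other $y$ contribute $o(1)$. Since the integral diverges, the weight $1+y_+$ may be replaced by $y_+$. In (iii), Laplace's method gives $H(T,b)\sim\sqrt{2\pi T}\,\sigma K(\bar rT)^{\nu+1}$ for $b=o(T)$.
\end{proof}

\section{Applications}

\subsection{Zero spreading speed}
We first locate the front without (H3).

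\begin{proposition}\label{zero}
Assume {\rm(a)}. For each $\epsilon>0$ there is $K$ such that, for large $t$,
\[
\uU(t,x)\ge1-\epsilon\ \text{ for }r_0t\le x\le\bar m(t)-K,\qquad M(t,x)\le\epsilon\ \text{ for }x\ge\bar m(t)+K .
\]
Under \eqref{pt}, $M$ may be replaced by $|U|$.
\end{proposition}
\begin{proof}
Lemmas \ref{plateau} and \ref{Hlem} and the estimates \eqref{rough}, \eqref{up}, \eqref{down} do not use (H3). So it suffices to prove that $m_0-\bar m$ is bounded.

Let $\phi_-(s)=s/(1+K_1s^\delta)$. Let $\phi_+$ be smooth, increasing and bounded, equal to $s$ on $[0,1]$, and strictly concave on $(1,\infty)$. Put $g_\pm=g'(0)\phi_\pm$ and $h_\pm=h'(0)\phi_\pm$. For large $K_1$, we have $g_-\le g\le g_+$ and $h_-\le h\le h_+$ on $[0,1]$.

The ratio $h_\pm(g_\pm(s)/\beta)/s$ decreases from $g'(0)h'(0)/\beta>\alpha$ to $0$, strictly once it has left its initial value. So each modified system has a unique positive equilibrium, and the two equilibria lie on either side of $\one$. After rescaling $u$ and $v$, both systems satisfy (H1)--(H3), with the same function $D$.

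Solve the upper system with datum $U_0$, and the lower one with a small multiple of $U_0$. These solutions enclose $U$. By Theorem \ref{T2} and Lemma \ref{Hlem}(ii), both fronts lie at $\bar m(t)+O(1)$. The upper solution gives $m_0\le\bar m+C$. The lower solution and \eqref{up} give $m_0\ge\bar m-C$.
\end{proof}

Suppose that $c_r^*=0$ and $U_0(x)=O(e^{-\lambda^*x})$, as in \cite[Theorem 3.1]{XLR}. The computation for Corollary \ref{expl}(ii) gives $\gamma\le H(t,\bar s(t))\le Ct$, so
\[
-\frac3{2\lambda^*}\ln t-C\le\bar m(t)\le-\frac1{2\lambda^*}\ln t+C .
\]
Hence the right edge of the infected region moves to the left, and $U\to0$ locally uniformly. For compactly supported data, the edge lies at $-\frac{3}{2\lambda^*}\ln t+O(1)$. By reflection, this covers the threshold case $c_l^*=0$ of the migratory-bird examples in \cite[Section 5]{XLR}. At the threshold, a localized outbreak is still carried away along the flight route, and its rear edge moves a logarithmic distance.

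\begin{remark}
Hypothesis (H3) cannot be omitted from Theorem \ref{T1}. Let $c=0$ and $h(v)=\alpha v$, and let $(\phi_1,\phi_2)$ be a continuous nonincreasing stationary solution joining $\one$ to $0$. Then
\[
(1+\alpha)(1+\beta)\phi_1-\alpha g(\phi_1)=(1+\beta)\,k_1*\phi_1+\alpha\,k_2*\phi_2
\]
is nonincreasing in $x$. As $\phi_1$ takes every value in $(0,1)$, this forces $g'h'\le(1+\alpha)(1+\beta)$ everywhere. But $g$ can be made arbitrarily steep at an interior point without affecting (H1), (H2) or $c$. So for linear $h$, (H3) is sharp except possibly in the case of equality. Discontinuous stationary waves of the scalar equation are studied in \cite{CDM}.
\end{remark}

\subsection{The scalar equation}
Let $k$ satisfy (K1) and (K2). Let $f\in C^1([0,1])$ be $C^{1+\delta}$ near $0$, with $f(0)=f(1)=0$ and $0<f(s)\le f'(0)s$ on $(0,1)$. In \eqref{sys} choose
\[
k_1=k_2=k,\qquad\alpha=\beta>\max|f'|,\qquad g(s)=h(s)=f(s)+\alpha s,\qquad U_0=(u_0,u_0).
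\]
Then (H1) and (H2) hold, and $u=v$ solves $u_t=k*u-u+f(u)$. Theorems \ref{T1} and \ref{T2} apply with $D(\mu)=\int ke^{\mu x}dx-1+f'(0)$ and $q\cdot U_0=u_0$. Hypothesis (H3) becomes: $c\ne0$ or $\max f'<1$. This extends the one-dimensional result of \cite{Ro} to asymmetric kernels with unbounded support, to nonlinearities without the bound $f'\le f'(0)$, and to every datum vanishing at $+\infty$ that has a spreading speed.

\end{document}
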